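\documentclass[12pt]{article}
\title{Elementary divisors and orthogonal complements of representations of quadratic lattices over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rep}{\hookrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\section*{Introduction}

For two quadratic lattices $M,N$ over a local field, the classical questions are whether they are isometric, whether $M$ represents $N$, and whether it does so primitively. O'Meara answered the first in general [OM] and the second over non-dyadic and 2-adic fields [OM1]. Beli [B] completed the answer to the second. James [J] treated the third for unimodular $M$. We study two finer problems, which ask how $N$ can be placed inside $M$.
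\medskip

A. Elementary divisors. Find all modules $M/\sigma N$, where $\sigma$ runs over the representations of $N$ by $M$. In matrix terms, find the Smith forms of the solutions of $X^TAX=A'$.

B. Orthogonal complements. Find all lattices $K$ such that $M$ has a primitive sublattice isometric to $N$ with orthogonal complement isometric to $K$.
\medskip

Each of these contains the three classical questions. The analogue of Problem A without forms asks for the Smith form of a product of two matrices. Green and Klein [K] showed that it is governed by the Littlewood--Richardson rule. By the work of Klyachko and of Knutson and Tao [KT] the answer is given by Horn's inequalities and can be tested in polynomial time; see the survey [F]. For symplectic lattices, Shen and Voll [SV] count sublattices with given class and quotient. Problem B is the gluing problem of Nikulin. He solved it for unimodular $M$, and for general $M$ he reduced it to a search through subgroups of discriminant groups [N, 1.6.1 and 1.15.1].

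Our main result, Theorem 2.1, solves Problem A over every non-dyadic field, with arbitrary residue field. It is a rule of Littlewood--Richardson type, in which a Young diagram is filled with intervals labelled by quadratic spaces. Two closed answers follow from it. Theorem 3.1 gives an explicit partition that dominates the type of every quotient $M/\sigma N$. This partition occurs if the residue field is not $\FF_3$, and after adding a hyperbolic lattice to $M$ and $N$ everything it dominates occurs. Theorem 4.1 solves Problem B, for all $M$, when the residue field has at least 7 elements. The answer is one pair of triangle inequalities for each scale.

The last two sections apply to all finite extensions of $\QQ_p$, the dyadic ones included. Theorem 5.1 shows that the rule, used with $F$ itself as residue field, solves Problem A over $F$ up to an error depending only on $F$ and the rank. Theorem 6.1 shows that Problem A is NP-complete over each such field. So, unless ${\rm P}={\rm NP}$, no criterion that can be tested in polynomial time, as those of O'Meara, Beli and Knutson--Tao can, could replace the search in Theorem 2.1.

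We do not obtain an exact rule over dyadic fields. Problem B is also left open for these fields and for the residue fields $\FF_3$ and $\FF_5$.

Cutting an inclusion into the steps $N+\p^tM$ is the method of Green and Klein. In the language of buildings it is the folding of a geodesic, as in Kapovich and Millson [KM]. Tableaux whose rows are chains in an interval order appear in Gasharov's work [Ga].
\medskip

Throughout, $F$ is a complete discretely valued field of characteristic not 2, with ring of integers $\oo$, prime ideal $\p=\pi\oo$ and residue field $\kappa$. We put $e=\ord2$ and call $F$ non-dyadic if $e=0$. Spaces and lattices are nondegenerate, $Q(x)=B(x,x)$, and $L^\#$ is the dual of $L$. We write $[a_1,\ldots,a_n]$ for a diagonal space, $\la a_1,\ldots,a_n\ra$ for a diagonal lattice and $\HH$ for the hyperbolic plane. The space $-V$ is $V$ scaled by $-1$, and $U\rep V$ means that $V$ represents $U$.

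The {\it type} of $X\in GL_n(F)$ is the sequence $\lambda_1\geq\cdots\geq\lambda_n$ such that $X$ lies in $GL_n(\oo)\diag(\pi^{\lambda_i})GL_n(\oo)$. The sum of its last $h$ terms is the least order of an $h\times h$ minor of $X$. The type of an isometry $\sigma:FN\to FM$ is that of its matrix in bases of $N$ and $M$. If $\sigma N\subseteq M$, it is the partition with $M/\sigma N\cong\bigoplus\oo/\p^{\lambda_i}$. For $M,N$ of the same rank, $\Lambda(M,N)$ is the set of types of the representations of $N$ by $M$. We write $\lambda\leq\mu$ if $\lambda_1+\cdots+\lambda_h\leq\mu_1+\cdots+\mu_h$ for all $h$ and the total sums are equal.

\section{Preliminary results}

In \S\S1--4 the field $F$ is non-dyadic.

\subsection{Residue spaces}

For a lattice $L$ put $\ov L=L/\p L$ and $L^j=\{x\in L\mid B(x,L)\subseteq\p^j\}$, and let $\ov L_{\geq j}$ be the image of $L^j$ in $\ov L$. The form $\pi^{-j}B$ on $L^j$ makes
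$$L_j:=\ov L_{\geq j}/\ov L_{\geq j+1}$$
a quadratic space over $\kappa$. It is the reduction of the $\p^j$-modular Jordan component. Every finitely supported sequence of quadratic spaces over $\kappa$ arises in this way. An orthogonal splitting of $L$ into modular lattices gives a grading $\ov L=\bigoplus L_j$. A linear form on $\ov L$ has degree $j$ if it vanishes on $L_i$ for all $i\neq j$.

\begin{lemma}
Let $g:\ov L\to\ov{L'}$ be a linear bijection that respects the filtrations and induces isometries $L_j\to L'_j$. Then $g$ lifts to an isometry $L\to L'$.
\end{lemma}
\begin{proof}
Take an orthogonal basis $x_1,\ldots,x_n$ of $L$ with $r_i=\ord Q(x_i)$ nondecreasing, and lift $g\ov x_i$ to $y_i\in L'^{\,r_i}$. For $i>1$ the number $c_i=B(y_i,y_1)/Q(y_1)$ lies in $\p\cap\p^{r_i-r_1}$. So $y_i-c_iy_1$ is another such lift, and it is orthogonal to $y_1$. Repeating this we make the $y_i$ pairwise orthogonal. Now $Q(y_i)/Q(x_i)\in1+\p$, so we may multiply $y_i$ by an element of $1+\p$ to get $Q(y_i)=Q(x_i)$.
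\end{proof}

In particular the spaces $L_j$ determine the class of $L$.

\subsection{Letters}

\begin{definition}
A long letter is a pair $(j,[a])$ with $j\in\ZZ$ and $a\in\kappa^\times/\kappa^{\times2}$. It starts at $j$ and ends at $j+2$. A short letter is a pair $(j,\HH)$. It starts at $j$ and ends at $j+1$. The second entry of a letter is its label. Its interval is the open interval from its start to its end.
\end{definition}

To a letter we attach lattices $J\supset J'$ and vectors $x,y\in J$. For $(j,[a])$ we take $J=\oo y$, where $\pi^{-j}Q(y)$ lifts $a$, together with $J'=\p y$ and $x=y$. For $(j,\HH)$ we take $J=\oo x+\oo y$, where $Q(x)=Q(y)=0$ and $B(x,y)=\pi^j$, together with $J'=\oo x+\p y$. In both cases $J$ and $J'$ are modular, the orders of their scales are the start and the end of the letter, and their residue spaces are isometric to its label.

For index $\p$ the next lemma is the non-dyadic form of [B, Lemma 5.1].

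\begin{lemma}
If $L\supseteq L'\supseteq\p L$, then there are splittings
\begin{equation}\label{split}
L=K\perp J_1\perp\cdots\perp J_h,\qquad L'=K\perp J'_1\perp\cdots\perp J'_h
\end{equation}
in which each pair $J_i\supset J'_i$ is attached to a letter.
\end{lemma}
\begin{proof}
By induction on the rank it is enough to split off one summand from both lattices. Let $B(L,L)=\p^j$.

If $B(L',L')=\p^j$, a vector $z\in L'$ with $\ord Q(z)=j$ splits both.

If $B(L,L')\subseteq\p^{j+1}$, take $y\in L$ with $\ord Q(y)=j$. Then $\oo y$ splits $L$. The projection of $L'$ on $Fy$ lies in $\p y\subseteq L'$, so $\p y$ splits $L'$.

Otherwise $B(L',L')\subseteq\p^{j+1}$ and there are $x\in L'$, $y\in L$ with $B(x,y)=\pi^j$. Then $J=\oo x+\oo y$ is $\p^j$-modular and $J'=\oo x+\p y$ is $\p^{j+1}$-modular, so they split $L$ and $L'$. By Hensel's lemma we can make $x$ isotropic by adding an element of $\p y$. We then make $y$ isotropic by adding an element of $\oo x$, and rescale it by a unit.
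\end{proof}

In the situation \eqref{split} let the $i$th letter start at $s_i$ and end at $s'_i$, with attached vectors $x_i,y_i$. Define a linear form $\phi_i$ on $\ov L$ and a vector $u_i\in\ov{L'}$ by
$$\phi_i(\ov z)=\pi^{-s_i}B(z,x_i)\bmod\p,\qquad u_i=\ov{\pi y_i}.$$
The $\phi_i$ are linearly independent and their common kernel is $L'/\p L$. The $u_i$ form a basis of $\p L/\p L'$. For gradings that refine \eqref{split}, $\phi_i$ has degree $s_i$ and $u_i$ has degree $s'_i$.

\subsection{A lemma on general position}

Subspaces $U,W$ of $V$ are {\it in general position} if $U\cap W=0$ or $U+W=V$.

\begin{lemma}
Let $V$ be a quadratic space over $\kappa$ and let $U,W,W'$ be subspaces, possibly degenerate.

(i) For some $g\in O(V)$ the subspaces $gU,W$ are in general position, unless $\kappa=\FF_3$, $V\cong\HH$ and $U=W$ is a non-isotropic line.

(ii) If $|\kappa|\geq7$ and $W,W'$ are nondegenerate, then some $gU$ is in general position with both $W$ and $W'$.
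\end{lemma}
\begin{proof}
(i) Replace $U$ by a translate with $\dim U\cap W$ minimal, and suppose that $U,W$ are not in general position. Take $0\neq x\in U\cap W$ and $0\neq y\in(U+W)^\perp$. If
\begin{equation}\label{v}
Q(v)B(x,v)B(y,v)\neq0,
\end{equation}
then $v\notin U+W$, so the symmetry $\tau_v$ satisfies $\tau_vU\cap W=U\cap W\cap v^\perp$. This space does not contain $x$, against minimality. Hence no $v$ satisfies \eqref{v}.

A nonzero form of degree at most $|\kappa|$ takes a nonzero value. So $\kappa=\FF_3$ and the forms $X=B(x,\cdot)$, $Y=B(y,\cdot)$ are independent. Now $Q$ vanishes on the affine subspaces $X=1$, $Y=\pm1$, so it is a multiple of $X^2-Y^2$. Thus $V\cong\HH$ and $U=W=\kappa x$ is non-isotropic. This line is fixed by $O(V)$, so we are in the excluded case.

(ii) Now minimize $\dim U\cap W+\dim U\cap W'$, and suppose that $U,W$ are not in general position. It suffices to find $v$ satisfying \eqref{v} with $\dim\tau_vU\cap W'\leq\dim U\cap W'$. We may assume $W'\neq0$. Choose a nonzero minor of largest size of the map $U\to V/W'$. The map $u\mapsto\tau_vu\bmod W'$ differs from this one by a map of rank at most one, so its corresponding minor is $P(v)/Q(v)$ for a quadratic form $P$. A non-isotropic $v\in W'$ leaves the map unchanged, so $P\neq0$. The product of $P$ and the left side of \eqref{v} has degree 6, so it takes a nonzero value.
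\end{proof}

\section{Main theorem}

\begin{definition}
A tableau of shape $\lambda$ is a filling of the Young diagram of $\lambda$ with letters such that, in every row, each letter starts at or after the end of the preceding one.

We denote by $S_{j,t}$, resp. $E_{j,t}$, the orthogonal sum of the labels of the letters in the first $t$ columns that start, resp. end, at $j$. For the whole tableau we write $S_j$ and $E_j$.
\end{definition}

\begin{theorem}
Let $F$ be non-dyadic and let $M,N$ have the same rank. Then $\lambda\in\Lambda(M,N)$ if and only if there is a tableau of shape $\lambda$ such that:

(i) $M_j\perp E_j\cong N_j\perp S_j$ for all $j$.

(ii) $S_{j,t}\rep M_j\perp E_{j,t-1}$ for all $j$ and all $t\geq1$.

(iii) If $\kappa=\FF_3$ and some row has $(j-2,[a])$ in column $t$ and $(j,[-a])$ in column $t+1$, then $M_j\perp E_{j,t}\not\cong\HH\perp S_{j,t}$.
\end{theorem}

For example, the single row $(0,\HH),(1,[-1]),(3,[-1])$ shows that $\la1,-1\ra$ contains $\la\pi,-\pi^5\ra$ with cyclic quotient.

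\subsection*{Reduction to equal ranks}

The hypothesis on ranks loses nothing. Let $M,N$ have ranks $m>n$ and let $FM\cong FN\perp FK$. After scaling we may assume that $M,N$ are integral. Put $\delta=\ord\det N$. As in [B, Lemma 2.21], we complete $N$ by $\p^sK$.

\begin{lemma}
The torsion submodule of $M/\sigma N$ has type $\nu$ for some representation $\sigma$ if and only if, for some $s$, there is $\lambda\in\Lambda(M,N\perp\p^sK)$ with $\lambda_{m-n}>2\delta$ and $\nu=(\lambda_{m-n+1},\ldots,\lambda_m)$.
\end{lemma}
\begin{proof}
Let $N\subseteq M$, with orthogonal complement $N^\perp$, and write $M/N=T\oplus\oo^{m-n}$. We have $\p^\delta T=0$ and $\p^\delta M\subseteq N\perp N^\perp$. Let $K'\subseteq N^\perp$ have finite colength and put $C=M/(N\perp K')$. If $K'\subseteq\p^hN^\perp$ with $h>\delta$, then $C=T\oplus C'$, where the type of $C'$ has $m-n$ parts, all at least $h$. For large $s$ we can take $K'\cong\p^sK$ and $h=2\delta+1$, which gives one implication.

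Conversely, suppose that the first $m-n$ parts of the type of $C$ exceed $2\delta$. Since $\p^\delta C\subseteq N^\perp/K'$, we get $K'\subseteq\p^{\delta+1}N^\perp$, and the same decomposition of $C$ applies.
\end{proof}

\subsection*{Chains of lattices}

Consider a chain $L^{(0)}\supseteq\cdots\supseteq L^{(r)}$ with $\p L^{(t-1)}\subseteq L^{(t)}$. We claim that $L^{(t)}=\p^tL^{(0)}+L^{(r)}$ for all $t$ if and only if
\begin{equation}\label{geo}
L^{(t)}=\p L^{(t-1)}+L^{(t+1)}\qquad(0<t<r).
\end{equation}
One direction is clear. For the other, descending induction gives $L^{(t)}=\p L^{(t-1)}+L^{(r)}$, and ascending induction gives the claim. When \eqref{geo} holds, the $t$th column of the type of $L^{(0)}/L^{(r)}$ has length $\dim L^{(t-1)}/L^{(t)}$.

Split each step of the chain by Lemma 1.2. Step $t$ gives vectors $u_i\in\ov{L^{(t)}}$ and step $t+1$ gives linear forms $\phi_h$ on the same space. Condition \eqref{geo} says that the rank of the matrix $(\phi_h(u_i))$ equals the number of the $\phi_h$.

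\subsection*{Proof of necessity}

Let $N\subseteq M$ have type $\lambda$ and put $L^{(t)}=\p^tM+N$. Column $t$ of the tableau will consist of the letters of step $t$. The matrix $(\phi_h(u_i))$ has a nonzero minor that uses all the $\phi_h$. A nonzero term of this minor gives an injection $h\mapsto i(h)$ from the letters of step $t+1$ to those of step $t$, with $\phi_h(u_{i(h)})\neq0$. We put the letter $h$ immediately to the right of the letter $i(h)$ and sort the resulting rows by length. A form of degree $j$ vanishes on $\ov{L^{(t)}}_{\geq j+1}$, so $i(h)$ ends at or before the start of $h$. Thus we have a tableau of shape $\lambda$.

Let $K^{(t)}$ be the common summand in step $t$. By induction on $t$,
\begin{equation}\label{res}
K^{(t)}_j\perp S_{j,t}\cong M_j\perp E_{j,t-1},\qquad L^{(t)}_j\perp S_{j,t}\cong M_j\perp E_{j,t}.
\end{equation}
This gives (i) and (ii). If (iii) fails, then $L^{(t)}_j\cong\HH$ over $\FF_3$. The entry $\phi_h(u_{i(h)})$ for the two letters is then the product of two vectors of this plane with opposite nonzero values of $Q$. Such vectors are orthogonal, a contradiction.\qed

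\subsection*{Proof of sufficiency}

By (ii) there are lattices $K^{(t)}$ satisfying the first formula of \eqref{res}. Adding to $K^{(t)}$ the lattices $J$, resp. $J'$, of the letters in column $t$ gives an inclusion $P^{(t)}\supseteq P'^{(t)}$. By Witt cancellation and (i), the first $P^{(t)}$ is isometric to $M$, the last $P'^{(t)}$ is isometric to $N$, and $P'^{(t)}\cong P^{(t+1)}$. We will choose these last isometries so that the inclusions fit into a chain satisfying \eqref{geo}.

Fix $t$ and identify the graded reductions of $P'^{(t)}$ and $P^{(t+1)}$ with one space $V=\bigoplus V_j$. Let $i$ and $h$ run over the rows that reach column $t+1$. The letter of row $i$ in column $t$ gives $u_i\in V$, of degree $s'_i$. The next letter gives $\phi_i$, of degree $s_i\geq s'_i$. By Lemma 1.1 it suffices to find a filtered automorphism $g$ of $V$, inducing isometries of the $V_j$, such that $\det(\phi_h(gu_i))\neq0$.

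Let $I_j=\{i\mid s'_i=s_i=j\}$. Apply Lemma 1.3(i) in $V_j$ to the span of the $u_i$ and the common kernel of the $\phi_i$, for $i\in I_j$. These subspaces have complementary dimensions. In the exceptional case $I_j$ would be a single row, with two long letters whose labels are opposite, and $V_j\cong\HH$. This is excluded by (iii). So there is $g_j\in O(V_j)$ such that $(\phi_h(g_ju_i))_{h,i\in I_j}$ is nonsingular.

For each $i$ with $s'_i<s_i$ choose $z_i\in V_{s_i}$ with $\phi_h(z_i)=\delta_{hi}$. The $u_i$ are homogeneous and independent. So for any $c_i\in\kappa$ there is a filtered $g$ inducing the $g_j$, such that $gu_i=g_{s'_i}u_i+c_iz_i$ for these $i$, and $gu_i=g_{s'_i}u_i$ for the others. The determinant of $(\phi_h(gu_i))$ has degree at most one in each $c_i$. The coefficient of $\prod c_i$ is the principal minor indexed by $\bigcup I_j$, which is block diagonal and nonzero. Hence the determinant is nonzero for some choice of the $c_i$.\qed

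\section{The largest type}

Let $FM\cong FN$. Denote by $A_j$ the anisotropic kernel of the orthogonal sum of the spaces $M_i\perp-N_i$ with $i\leq j$ and $i\equiv j\pmod2$. Put $a_j=\dim A_j$ and define integers $b_j,w_j$ by
\begin{equation}\label{b}
a_{j-1}+a_j+2b_j=\sum_{i\leq j}(\dim M_i-\dim N_i),\qquad w_j=a_{j-1}+a_j+b_j.
\end{equation}
Let $V$ and $W$ be the spaces spanned by the Jordan components of $M$ and $N$ whose scales contain $\p^j$. By Springer's theorem on forms over complete fields, $a_{j-1}+a_j$ is the dimension of the anisotropic kernel of $V\perp-W$. So $a_j=b_j=0$ for large $|j|$, and $b_j\geq0$ means $W\rep V$. Thus $b_j\geq0$ for all $j$ is O'Meara's condition for $M$ to represent $N$.

\begin{definition}
Suppose that all $b_j\geq0$. Let $\mathcal I$ be the family consisting of $a_j$ copies of the interval $(j,j+2)$ and $b_j$ copies of $(j,j+1)$, for every $j$. Define $\gamma=\gamma(M,N)$ by requiring that $\gamma_1+\cdots+\gamma_h$ is the largest size of a subfamily that covers no point more than $h$ times.
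\end{definition}

This is the Greene--Kleitman partition [G] of the interval order $\mathcal I$. The point $j+\frac12$ is covered by exactly $w_j$ members of $\mathcal I$.

\begin{theorem}
Suppose that all $b_j\geq0$.

(i) Every $\lambda\in\Lambda(M,N)$ satisfies $\lambda\leq\gamma$.

(ii) If $\kappa\neq\FF_3$, then $\gamma\in\Lambda(M,N)$.

(iii) There is an orthogonal sum $H$ of scaled hyperbolic planes such that $\Lambda(M\perp H,N\perp H)$ is the set of all partitions $\lambda\leq\gamma$.
\end{theorem}

We need three lemmas.

\begin{lemma}
If a tableau of shape $\lambda$ satisfies 2.1(i), then all $b_j\geq0$ and $\lambda\leq\gamma$. Also, at least $w_j$ of its rows begin with a letter starting at or before $j$.
\end{lemma}
\begin{proof}
Let $C_j$ be the sum of the labels of the long letters starting at $j$, and let $b'_j$ be the number of short ones. Condition 2.1(i) reads
$$M_j\perp C_{j-2}\perp\HH^{b'_{j-1}}\cong N_j\perp C_j\perp\HH^{b'_j}.$$
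Adding these relations in the Witt group gives $C_j\cong A_j\perp\HH^{c_j}$ with $c_j\geq0$. Adding dimensions gives $b_j=b'_j+c_{j-1}+c_j$.

Among the long intervals starting at $j$, shrink $c_j$ to $(j,j+1)$ and another $c_j$ to $(j+1,j+2)$. The intervals of the tableau then become $\mathcal I$, and those in any one row stay disjoint. The first $h$ rows cover no point more than $h$ times, so $\lambda\leq\gamma$. The $w_j$ intervals that cover $j+\frac12$ lie in different rows, which gives the last statement.
\end{proof}

List $\mathcal I$ by increasing start, with the short intervals first when the starts are equal. The ends are then nondecreasing. Begin with empty rows and append each interval in turn to the first row whose intervals it does not meet. We call the result the {\it greedy arrangement}.

\begin{lemma}
The rows of the greedy arrangement have lengths $\gamma_1,\gamma_2,\ldots$. At every stage of the construction the row lengths are nonincreasing. At most $\max_{i\leq j}w_i$ rows begin at or before $j$.
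\end{lemma}
\begin{proof}
Fix $h$ and call a subfamily admissible if it covers no point more than $h$ times. Let $G$ consist of the first $h$ rows. An interval starting at $j$ belongs to $G$ exactly when fewer than $h$ earlier members of $G$ cover $j+\frac12$. This gives the last statement.

Take a largest admissible family $X$ that agrees with $G$ on the longest possible initial part of the list. Suppose that they first differ at $I$. Since $X$ is admissible, $I\in G\setminus X$. The family $X\cup\{I\}$ is not admissible. The leftmost unit segment that it covers more than $h$ times lies in some $I'\in X$ that comes after $I$, because $G$ is admissible. Since $I'$ ends no earlier than $I$, it contains all such segments. So we may replace $I'$ by $I$ in $X$, contrary to our choice. Hence $|G|=\gamma_1+\cdots+\gamma_h$.

The same argument applies to every initial part of the list. If row $h+1$ were ever longer than row $h$, exchanging the two would give a larger admissible family.
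\end{proof}

\begin{lemma}
The greedy arrangement can be labelled so as to satisfy 2.1(i) and 2.1(ii).
\end{lemma}
\begin{proof}
We proceed by increasing $j$, and label the long intervals starting at $j$ by the entries of a diagonalization of $A_j$. Then 2.1(i) holds, since its two sides have the same Witt class and the same dimension. We must choose the diagonalization so that 2.1(ii) holds at $j$.

Number the intervals starting at $j$ from 1 to $q=a_j+b_j$, the short ones first. They are placed in this order in the first $q$ available rows. Each letter ending at $j$ is the last entry of an available row. Fix $t$ and let $r$ be the number of letters ending at $j$ in columns $\geq t$. By Lemma 3.3 the first $r$ available rows have length at least $t$. So only intervals with numbers greater than $r$ contribute to $S_{j,t}$.

Put $P_t=M_j\perp E_{j,t-1}$. Every label is represented by $\HH$, so
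$$A_j\perp\HH^{b_j}\rep M_j\perp E_j\rep P_t\perp\HH^r.$$
If $r\leq b_j$, then $A_j\perp\HH^{b_j-r}\rep P_t$ and 2.1(ii) holds at $t$ for any diagonalization. If $r\geq q$, then $S_{j,t}=0$. If $b_j<r<q$, then $S_{j,t}$ consists of at most $q-r$ long letters, and $A_j\rep P_t\perp\HH^{r-b_j}$. The vectors of $A_j$ orthogonal to a maximal totally isotropic subspace of $\HH^{r-b_j}$ project isometrically into $P_t$. So $A_j$ and $P_t$ have a common subspace of dimension $q-r$.

Let $d_t$ be the number of long letters in $S_{j,t}$. In all cases $P_t$ has dimension at least $d_t$ and $P_t\perp-A_j$ has Witt index at least $d_t$. It remains to diagonalize $A_j$ so that, for every $t$, the first $d_t$ entries span a space represented by $P_t$. We then use the entries in order of increasing column. Since $P_{t-1}\rep P_t$, we can choose them one at a time. Indeed, suppose that $A_j\cong C\perp A'$ and $P_t\cong C\perp P'$ with $\dim C<d_t$. Then $A',P'$ are nonzero and $P'\perp-A'$ is isotropic, so they represent a common nonzero element.
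\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Parts (i) and (ii) follow from Theorem 2.1 and the three lemmas.

For (iii) we use the exchange argument for claw-free graphs [S]. Take an arrangement of $\mathcal I$ in rows, and two rows of different lengths. Join two of their intervals if they meet. The resulting graph is bipartite with degrees at most 2. So one of its components is a path with one more vertex in the longer row than in the shorter. Exchanging the rows along this path moves one box from the longer row to the shorter. Such moves lead from $\gamma$ to every $\lambda\leq\gamma$.

Label the long intervals by any diagonalizations of the $A_j$. Choose $H$ with $H_j\cong\HH^{a_j+b_j+2}$ whenever $a_j+b_j>0$. Then all three conditions of Theorem 2.1 hold for $M\perp H$ and $N\perp H$. Adding $H$ does not change $\gamma$, so the reverse inclusion follows from (i).
\end{proof}

\section{Orthogonal complements}

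For a lattice $L$ let $V_j(L)$ be the space spanned by the components of a Jordan splitting whose scales lie in $\p^j$. Put $r_j(L)=\dim V_j(L)$.

\begin{theorem}
Let $F$ be non-dyadic with $|\kappa|\geq7$, and let $FM\cong FN\perp FK$. Let $d_j$ be the dimension of the anisotropic kernel of $V_j(N)\perp V_j(K)\perp-V_j(M)$. Then $M$ has a primitive sublattice isometric to $N$ with orthogonal complement isometric to $K$ if and only if, for all $j$,
$$|r_j(N)-r_j(K)|+d_j\leq r_j(M)\leq r_j(N)+r_j(K)-d_j.$$
\end{theorem}

We first prove the dual statement.

\begin{lemma}
Let $|\kappa|\geq7$, $L=L'\perp L''$ and $FP\cong FL$. Let $b_j,w_j$ be the numbers \eqref{b} for the pair $L,P$. Then $L$ contains a copy of $P$ that projects onto both $L'$ and $L''$ if and only if, for all $j$,
$$b_j\geq0,\qquad w_j\leq\sum_{i\leq j}\dim L'_i,\qquad w_j\leq\sum_{i\leq j}\dim L''_i.$$
\end{lemma}
\begin{proof}
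For $P\subseteq L$ let $\Phi$ be the space of linear forms on $\ov L$ that vanish on the image of $P$. It has as a basis the forms $\phi_i$ of the first column of the tableau. By Nakayama's lemma both projections are onto if and only if $\Phi$ restricts injectively to $\ov{L'}$ and to $\ov{L''}$.

Suppose that this happens. By Lemma 3.2 we have $b_j\geq0$, and at least $w_j$ of the $\phi_i$ vanish on $\ov L_{\geq j+1}$. They are independent on $\ov{L'}/\ov{L'}_{\geq j+1}$, and likewise for $L''$. This proves necessity.

For sufficiency take $P\subseteq L$ constructed from the tableau of Lemma 3.4. We may move $P$ by any isometry of $L$. By Lemma 1.1 we may thus assume that $\Phi=\bigoplus\Phi_j$ is graded, for a grading of $\ov L$ that refines $L'\perp L''$. By Lemmas 1.3(ii) and 1.1 we may also assume that the restrictions of $\Phi_j$ to $L'_j$ and to $L''_j$ have maximal rank. Put $f_j=\dim\Phi_j$ and $l_j=\dim L'_j$. Lemma 3.3 and the hypothesis give $\sum_{i\leq j}f_i\leq\sum_{i\leq j}l_i$.

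Lemma 1.1 also lets us add arbitrary forms of degrees less than $j$ to the members of a basis of $\Phi_j$. We do this by increasing $j$. Suppose that the modified forms of degrees less than $j$ are independent on $\ov{L'}$. Their restrictions span a subspace of codimension $\sum_{i<j}(l_i-f_i)$ in the dual of $\bigoplus_{i<j}L'_i$. This codimension is at least $\max\{0,f_j-l_j\}$, which is the dimension of the kernel of the restriction of $\Phi_j$ to $L'_j$. So we can modify a basis of that kernel, by forms that vanish on $\ov{L''}$, and keep the restrictions independent. In the end $\Phi$ restricts injectively to $\ov{L'}$. The same procedure for $L''$ uses forms that vanish on $\ov{L'}$, so the two modifications can be added.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
We are asking for an inclusion $N\perp K\subseteq M$ in which both summands are primitive. Dually, this is an inclusion $M^\#\subseteq N^\#\perp K^\#$ with both projections onto. Apply Lemma 4.2. Since $(L^\#)_i\cong L_{-i}$, the numbers \eqref{b} for this pair satisfy $a_{-j-1}+a_{-j}=d_j$ and
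\begin{align*}
2b_{-j}&=r_j(N)+r_j(K)-r_j(M)-d_j,\\
2w_{-j}&=r_j(N)+r_j(K)-r_j(M)+d_j.
\end{align*}
The conditions $b_{-j}\geq0$ and $w_{-j}\leq\min\{r_j(N),r_j(K)\}$ are the stated inequalities.
\end{proof}

{\bf Remark} For unimodular $M$ the inequalities with $j\geq1$ say that $K_j\cong-N_j$ for $j\geq1$, which is Nikulin's condition on discriminant forms. The hypothesis on $\kappa$ is needed. The lattices $N=K=\la\pi^2\ra$ and $M=\la1,\pi^2\ra$ satisfy the inequalities, but a gluing requires a nonzero square in $\kappa$ that is a sum of two nonzero squares. There is none in $\FF_3$ or $\FF_5$.

\section{The dyadic case}

From now on $F$ is a finite extension of $\QQ_p$, where $p$ may be 2. We allow all isometries $FN\to FM$, so types may have negative terms. This is the same problem as before, because replacing $N$ by $\p^cN$ adds $c$ to every term.

Every lattice $L$ contains a diagonal lattice that contains $2L$. (Split $L$ into unary and binary modular lattices, and in each binary one take a norm generator and its orthogonal complement.) So, at the cost of changing the terms of each type by at most $2e$, we may assume that
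$$M=\la a_1\pi^{2\alpha_1},\ldots,a_n\pi^{2\alpha_n}\ra,\qquad N=\la b_1\pi^{2\beta_1},\ldots,b_n\pi^{2\beta_n}\ra,$$
where the $a_i,b_i$ now denote elements of a fixed finite set of representatives of $F^\times/F^{\times2}$. Fix $a$ and $b$. Let $\Sigma(F)\subseteq\ZZ^{3n}$ be the set of all $(\alpha,\beta,\lambda)$ such that some isometry $FN\to FM$ has type $\lambda$.

Define $\Sigma(F((t)))$ in the same way, with $t$ in place of $\pi$. The field $F((t))$, with the $t$-adic valuation, is non-dyadic with residue field $F$. So $\Sigma(F((t)))$ is described exactly by Theorem 2.1, with quadratic spaces over $F$ as labels.

\begin{theorem}
The set $C=\QQ_{>0}\cdot\Sigma(F((t)))$ is a finite union of relatively open rational polyhedral cones. There is a constant $c=c(F,n)$ such that every point of $\Sigma(F)$ is within distance $c$ of $C$ and every point of $C$ is within distance $c$ of $\Sigma(F)$.
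\end{theorem}
\begin{proof}
We use two facts from Ax--Kochen--Ershov theory about henselian valued fields of residue characteristic 0; see [D]. First, an extension is elementary if the extensions of residue fields and of value groups are elementary. Second, a definable subset of a power of the value group is definable, with parameters, in the ordered group alone.

For any field $E\supseteq F$ with a valuation $v$, let $\Sigma(E)$ consist of the triples $(v(x),v(y),\lambda)$ with $x,y\in(E^\times)^n$ such that
$$X^T\diag(a_ix_i^2)X=\diag(b_iy_i^2)$$
has a solution of type $\lambda$. Here the type is defined by valuations of minors, so this is a first order definition. For the field of Puiseux series $P=\bigcup_dF((t^{1/d}))$ we have $\Sigma(P)=C$. By the second fact $C$ is a Boolean combination of rational affine half-spaces. As it is stable under scaling, it is a finite union of sets given by homogeneous linear equations and strict inequalities.

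Let a star denote a nonprincipal ultrapower over $\mathbb N$. Give $F^*$ the valuation $v$ obtained by composing $\ord$ with $\ZZ^*\to\Gamma:=\ZZ^*/\ZZ$. It is henselian and trivial on $F$, and $\Gamma$ is divisible. By local compactness $F$ maps isomorphically onto its residue field. Choose an infinite $\omega\in\mathbb N^*$ divisible by every positive integer. The henselization of $F(t^{1/d}:d\geq1)$ embeds in $P$, and it embeds in $F^*$ by $t^{1/d}\mapsto\pi^{\omega/d}$. Both embeddings are elementary by the first fact. Hence $\Sigma(F^*,v)$ is defined by the same equations and inequalities as $C$. On the other hand $\Sigma(F^*,v)$ is the image of $\Sigma(F)^*$ in $\Gamma^{3n}$.

It suffices to show that every point of $\Sigma(F)^*$ is at finite distance from $C^*$, and conversely. A point of $\Sigma(F)^*$ satisfies the relations defining one of the cones of $C$ up to a finite error. So it is at finite distance from that cone.

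Conversely, let $C_1$ be one of the cones, let $z\in C_1^*$ and fix $z_0\in C_1$. View $\Gamma$ as $\QQ^*$ modulo its finite elements. For every infinite $s\in\mathbb N^*$ the image of $z+sz_0$ satisfies the relations of $C_1$. So its distance to $\Sigma(F)^*$ is finite, and in particular at most $s$. The set of all $s\in\mathbb N^*$ with this last property is internal, so it contains a finite $s$. Thus $z$ is at finite distance from $\Sigma(F)^*$. Finally, there are only finitely many choices of $a,b$.
\end{proof}

\section{NP-completeness}

Here a lattice is given by a Gram matrix over $\oo$ whose entries are written out as finite $\pi$-adic expansions.

\begin{theorem}
Let $F$ be any fixed finite extension of $\QQ_p$. Deciding whether $\lambda\in\Lambda(M,N)$ is NP-complete, even for diagonal lattices.
\end{theorem}

We first record a form of Hensel's lemma.

\begin{lemma}
Let $A,A'$ be symmetric and nonsingular. If $X^TAX=A'(1+Y)$ with $Y\equiv0\pmod{4\p}$, then $(XZ)^TA(XZ)=A'$ for some $Z\in GL_n(\oo)$.
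\end{lemma}
\begin{proof}
Take $Z=(1+Y)^{-1/2}=\sum_i\binom{2i}{i}(-Y/4)^i$. Since $A'Y$ is symmetric, we have $Z^TA'=A'Z$.
\end{proof}

It follows that the problem is in NP. A certificate is an integral matrix of type $\lambda$ that solves $X^TAX\equiv A'$ modulo $4\p\det A'$. The lemma also shows that the entries of the lattices below may be truncated.

\subsection{A ternary pair with two minimal types}

Let $\Delta=1-4\rho$, with $\rho$ a unit, be a nonsquare unit of quadratic defect $4\oo$. For all $u\in F$ we have
\begin{equation}\label{def}
\ord(u^2-\Delta)\leq2e+2\min\{0,\ord u\}.
\end{equation}
For $g\geq1$ put $(r_1,r_2,r_3)=(0,g+e,g+1+2e)$ and
$$M(g)=\la1,-\pi^{2r_2},\pi^{2r_3}\ra,\qquad N(g)=\la\Delta,-\pi^{2r_2},\Delta\pi^{2r_3}\ra.$$

\begin{lemma}
There are isometries $FN(g)\to FM(g)$ of types
$$\mu^+=(g+1,-1,-g)\quad\text{and}\quad\mu^-=(g,1,-g-1).$$
The type $\lambda$ of any isometry satisfies $\lambda\geq\mu^+$ or $\lambda\geq\mu^-$.
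\end{lemma}
\begin{proof}
The matrices of the isometries are $X=(\pi^{r_j-r_i}u_{ij})$, where $U=(u_{ij})$ satisfies $U^T\diag(1,-1,1)U=\diag(\Delta,-1,\Delta)$. The determinant is a unit, and the entries of $U^{-1}$ and $U^T$ have the same orders. So $\lambda_1+\lambda_2+\lambda_3=0$ and
\begin{equation}\label{ends}
\lambda_3=\min_{i,j}(r_j-r_i+\ord u_{ij}),\qquad-\lambda_1=\min_{i,j}(r_j-r_i+\ord u_{ji}).
\end{equation}

There are a unit $s$ and an element $z$ of order $e$ with $1+z^2=\Delta s^2$. For odd $p$, write $\Delta$ as a sum of two squares in $\kappa$ and lift. For $p=2$, take $z=2\tau$ with $\tau^2\equiv-\rho\pmod\p$. Put $x=1-2\rho$ and $y=2\rho$, so that $x^2-y^2=\Delta$ and $\ord y=e$. Then
$$U=\begin{pmatrix}x&sy&zy\\y&sx&zx\\0&z&\Delta s\end{pmatrix}$$
is a solution, and by \eqref{ends} it gives the type $\mu^+$. Reversing the order of its rows and of its columns gives a solution with type $\mu^-$.

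Now let $U$ be any solution. From the equations for $U$ and $U^{-1}$ we get
\begin{gather*}
u_{11}^2-\Delta=u_{21}^2-u_{31}^2=\Delta u_{12}^2-u_{13}^2,\qquad u_{33}^2-\Delta=u_{23}^2-u_{13}^2,\\
u_{21}u_{23}=u_{11}u_{13}+u_{31}u_{33}.
\end{gather*}
By \eqref{def}, one of $u_{21},u_{31}$ and one of $u_{12},u_{13}$ has order at most $e$. So $\lambda_3\leq-g$ and $\lambda_1\geq g$. Suppose that $u_{31}$ and $u_{13}$ both have order greater than $2e$. Then \eqref{def} gives
$$\ord u_{21}\leq e+\min\{0,\ord u_{11}\},\qquad\ord u_{23}\leq e+\min\{0,\ord u_{33}\}.$$
So $u_{21}u_{23}$ has smaller order than both $u_{11}u_{13}$ and $u_{31}u_{33}$, which is impossible. Hence $\lambda_3\leq-g-1$ or $\lambda_1\geq g+1$.
\end{proof}

\subsection{Separated blocks}

\begin{lemma}
Let $D>2e$. For $1\leq i\leq h$ let $A_i,A'_i$ be diagonal matrices of the same size whose diagonal entries have orders in $[0,D]$. Let $A$ and $A'$ be block diagonal, with blocks $\pi^{6Di}A_i$ and $\pi^{6Di}A'_i$. Suppose that $X^TAX=A'$ and that all terms of the type $\lambda$ of $X$ lie in $[-D,D]$. Then there are $X_i$ with $X_i^TA_iX_i=A'_i$ such that $\lambda\geq\mu$, where $\mu$ is the union of the types of the $X_i$.
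\end{lemma}
\begin{proof}
The entries of $X$ and $X^{-1}$ have order at least $-D$. Since $X=A^{-1}(X^{-1})^TA'$, the entries of the block $X_{ij}$ have order at least $6D(j-i)-2D$. Therefore all terms with $i\neq j$ in
$$A'_j=\sum_i\pi^{6D(i-j)}X_{ij}^TA_iX_{ij}$$
are divisible by $\pi^{2D}$. By Lemma 6.2 there is an exact solution $X_j$ of the same type as $X_{jj}$.

Let $X_0$ be obtained from $X$ by deleting the blocks above the diagonal. Then $X^{-1}X_0\equiv1\pmod\p$, so $X_0$ has type $\lambda$. A product of minors of the diagonal blocks is a minor of $X_0$. Hence, for each $l$, the sum of the last $l$ terms of $\lambda$ is at most the corresponding sum for $\mu$, and the total sums are equal.
\end{proof}

\subsection{Proof of Theorem 6.1}

We reduce from numerical matching with target sums. The input consists of positive integers $x_i,y_i,z_i$ for $1\leq i\leq m$, with $\sum x_i+\sum y_i=\sum z_i$. The question is whether the three lists can be reordered so that $x_i+y_i=z_i$ for all $i$. This problem is NP-complete even when the numbers are written in unary [GJ, SP17].

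Let $G$ be three times the largest input number. For each of the $m^2$ pairs $(i,j)$ consider $M(g)$ and $\p^cN(g)$, where $g=G+x_i-y_j$ and $c=x_i+y_j$. By Lemma 6.3 the two minimal types for this pair of lattices are
\begin{align*}
\mu_{ij}^+&=(2x_i+G+1,\ x_i+y_j-1,\ 2y_j-G),\\
\mu_{ij}^-&=(2x_i+G,\ x_i+y_j+1,\ 2y_j-G-1).
\end{align*}
For a set $I$ of pairs let $\mu_I$ be the union of the $\mu^+_{ij}$ with $(i,j)\in I$ and the $\mu^-_{ij}$ with $(i,j)\notin I$. Encode a type $\mu$ by the Laurent polynomial $\mu(T)=\sum_lT^{\mu_l}$. Then
\begin{multline*}
\mu_I(T)-\mu_\emptyset(T)=(T-1)T^G\sum_IT^{2x_i}\\
+(T-1)T^{-G-1}\sum_IT^{2y_j}+(T^{-1}-T)\sum_IT^{x_i+y_j}.
\end{multline*}
Define $\lambda(T)$ by the same formula as $\mu_I(T)$, with the three sums replaced by $\sum_{i}T^{2x_i}$, $\sum_{i}T^{2y_i}$ and $\sum_{i}T^{z_i}$. The three terms involve disjoint ranges of exponents. So a matching exists if and only if $\lambda(T)=\mu_I(T)$ for some $I$. If $\lambda(T)$ has a negative coefficient, there is no matching and we output a fixed negative instance. Otherwise $\lambda(T)$ encodes a type $\lambda$ with $3m^2$ terms.

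The triples $\mu^+_{ij}$ and $\mu^-_{ij}$ have the same sum of squares, so the same is true of all the $\mu_I$. The sum of squares for $\lambda$ differs from this common value by
$$\sum_i(4x_i+2G+1)+\sum_i(4y_i-2G-1)-4\sum_iz_i=0.$$
By strict convexity of the square, $\lambda\geq\mu_I$ therefore implies $\lambda=\mu_I$.

Combine the $m^2$ pairs of ternary lattices into lattices $M,N$ as in Lemma 6.4, taking the least $D$ that satisfies its hypotheses. If $\lambda=\mu_I$, an orthogonal sum of isometries from Lemma 6.3 has type $\lambda$. Conversely, suppose that some isometry $FN\to FM$ has type $\lambda$. By Lemmas 6.4 and 6.3 we have $\lambda\geq\mu_I$ for some $I$, so $\lambda=\mu_I$. Thus a matching exists if and only if
$$(\lambda_1+D,\ldots,\lambda_{3m^2}+D)\in\Lambda(M,\p^DN).$$
The ranks and all exponents are bounded by a polynomial in $m$ and $G$.\qed

\section*{References}

\hskip 6mm [B] C. N. Beli, Representations of quadratic lattices over dyadic local fields, arXiv:1905.04552 (2019).

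[D] L. van den Dries, Lectures on the model theory of valued fields, in: Model Theory in Algebra, Analysis and Arithmetic, Lecture Notes in Math. 2111, 55--157 (2014).

[F] W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, Bull. Amer. Math. Soc. 37, 209--249 (2000).

[G] C. Greene, Some partitions associated with a partially ordered set, J. Combin. Theory Ser. A 20, 69--79 (1976).

[Ga] V. Gasharov, Incomparability graphs of $(3+1)$-free posets are $s$-positive, Discrete Math. 157, 193--197 (1996).

[GJ] M. R. Garey, D. S. Johnson, Computers and Intractability, Freeman, San Francisco (1979).

[J] D. G. James, Primitive representations by unimodular quadratic forms, J. Number Theory 44, 356--366 (1993).

[K] T. Klein, The multiplication of Schur-functions and extensions of $p$-modules, J. London Math. Soc. 43, 280--284 (1968).

[KM] M. Kapovich, J. J. Millson, A path model for geodesics in Euclidean buildings and its applications to representation theory, Groups Geom. Dyn. 2, 405--480 (2008).

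[KT] A. Knutson, T. Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture, J. Amer. Math. Soc. 12, 1055--1090 (1999).

[N] V. V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14, 103--167 (1980).

[OM] O. T. O'Meara, Introduction to Quadratic Forms, Springer, Berlin (1963).

[OM1] O. T. O'Meara, The integral representations of quadratic forms over local fields, Amer. J. Math. 80, 843--878 (1958).

[S] R. P. Stanley, Graph colorings and related symmetric functions: ideas and applications, Discrete Math. 193, 267--286 (1998).

[SV] J. Shen, C. Voll, Symplectic lattice counting and zeta functions of higher Heisenberg groups, arXiv:2605.23003 (2026).

\end{document}
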